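\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\M}{\mathcal{M}^{(2)}}
\newcommand{\MK}{\mathcal{M}^{(2,k)}}
\newcommand{\FF}{\mathcal{F}^{(2)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill$\blacksquare$\vskip\belowdisplayskip}

\title{Optimal Prior-Free Auctions with Ordered Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

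\begin{document}

\maketitle

\begin{abstract}
We determine the optimal competitive ratio of digital goods auctions with
ordered bidders against the monotone price benchmark. It is the limit
$\lambda^*$ of the expected benchmark per bidder when valuations are drawn
independently from the equal-revenue distribution, and $2.76<\lambda^*<4.6$.
The best previous explicit ratio that we know of is $2700$. The same formula
gives the optimal ratio for every benchmark that is monotone, is homogeneous,
and does not increase when a bidder is deleted. With limited supply we obtain
the ratio $\lambda^*+1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A prior-free auction has no distributional information about its bidders, and
its revenue is compared with a benchmark on every bid vector. Once a benchmark
is chosen, the basic question is what fraction of it a truthful auction can
guarantee.

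For identical bidders and unlimited supply, the answer is known. Goldberg et
al.~\cite{G+06} introduced the fixed-price benchmark $\FF$, the best revenue
from a single price that at least two bidders accept. Goldberg, Hartline,
Karlin and Saks~\cite{GHKS04} proved a lower bound on the competitive ratio
using the \emph{equal-revenue distribution}, under which no offer earns more
than $1$ in expectation. With $n$ independent such bidders, the ratio is
therefore at least $\E[\FF]/n$, which tends to about $2.42$. Hartline and
McGrew~\cite{HM05} matched this bound for three bidders, and Chen, Gravin and
Lu~\cite{CGL14} matched it for every $n$.

Leonardi and Roughgarden~\cite{LR12} considered bidders who are not identical
but come in a publicly known order, with the earlier ones expected to be
stronger. The framework of Hartline and Roughgarden~\cite{HR08} then leads to
the \emph{monotone price benchmark} $\M$. This is the best revenue from prices
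that do not increase along the order and do not exceed the second-highest
bid.\footnote{Aggarwal and Hartline~\cite{AH06} studied monotone prices
earlier, and obtained a guarantee with an additive loss.} It can exceed $\FF$
by a factor of $\Theta(\log n)$. Leonardi and Roughgarden gave an
$O(\log^* n)$-competitive auction. Constant ratios were then obtained
independently by Koutsoupias, Leonardi and Roughgarden~\cite{KLR12} and by
Bhattacharya, Kulkarni and Xu~\cite{BKX12}; see~\cite{B+13} for the joint
version. The first of these papers leaves its constant unspecified. The second
proves the ratio $2700$ and poses the optimization of the constant as an open
question. We know of no better explicit upper bound, and of no lower bound
beyond the $2.42$ inherited from $\FF$.

The work closest to ours in technique is~\cite{CGL14}. It characterizes the
attainable ratios for any monotone benchmark by a family of inequalities, one
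for each upward closed set of bid vectors, and it suggests $\M$ as a possible
application. The difficulty is to find the worst set. For $\FF$, the worst case
for each $n$ consists of $n$ identically distributed equal-revenue bidders. For
$\M$, this is false already when $n=3$ (Remark~\ref{rem:three}).

\subsection{Our Results}

We show that identically distributed equal-revenue bidders are nevertheless the
worst case once the number of bidders is allowed to grow.

\begin{theorem}\label{thm:main}
Let $v_1,v_2,\ldots$ be independent, with $\Prob[v_i\ge x]=1/x$ for $x\ge1$.
The limit
\[
\lambda^*=\lim_{n\to\infty}\frac{\E[\M(v_1,\ldots,v_n)]}{n}
\]
exists and satisfies $2.76<\lambda^*<4.6$. For every number of bidders, there
is a truthful digital goods auction with expected revenue at least
$\M(\vals)/\lambda^*$ on every input $\vals$. No constant smaller than
$\lambda^*$ has this property.
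\end{theorem}

In particular, competing with monotone prices is strictly harder than competing
with a fixed price, but by a factor of less than $2$. The $n$-th term of the
limit is within $O(n^{-1/3})$ of $\lambda^*$.

The optimality proof uses very little about $\M$. It shows that the
equal-revenue lower bound is tight in the limit for every benchmark that is
monotone, is homogeneous, and does not increase when a bidder is deleted
(Theorem~\ref{thm:general}). It follows that for \emph{symmetric} monotone
homogeneous benchmarks, the bound is tight for each fixed number of bidders
(Corollary~\ref{cor:sym}). This contains the optimal ratios found
in~\cite{CGL14} for $\FF$ and for the best Vickrey revenue. Such tightness is
not automatic: Hartline, Johnsen and Li~\cite{HJL20} show that the same
lower-bound method can fail to be tight in a single-item setting.

For multi-unit auctions, we turn any $\beta$-competitive digital goods auction
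into a $(\beta+1)$-competitive limited-supply auction. The reduction
in~\cite{KLR12} gives $2\beta$. The resulting ratio is $\lambda^*+1<5.6$ for
every supply.

Three things remain open. We have no closed form for $\lambda^*$, and our
numerical bounds on it are not tight. Our auctions, like those of~\cite{CGL14}
and unlike those of~\cite{KLR12,BKX12}, are not known to run in polynomial
time. Finally, for limited supply we determine the optimal constant only to
within an additive~$1$.

\section{Preliminaries}\label{sec:prelim}

There are $n$ bidders, in the known order $1,\ldots,n$, and $k$ identical items.
Bidder $i$ wants one item and has a private valuation $v_i\ge0$. Until
Section~\ref{sec:multi} we consider digital goods, so $k=n$.

We use the standard normal form of truthful, individually rational digital
goods auctions~\cite{G+06}. An \emph{auction} specifies, for each bidder $i$
and each profile $\vals_{-i}$ of the other bidders, a probability distribution
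over prices in $[0,\infty]$. Bidder $i$ is offered a price from this
distribution, and buys if $v_i$ is at least that price. The price $\infty$
means that no offer is made. We write $\Rev_\A(\vals)$ for the expected revenue
of the auction $\A$. It is \emph{$\alpha$-competitive} with a benchmark $f$ if
$\alpha\cdot\Rev_\A(\vals)\ge f(\vals)$ for every $\vals$.

Let $v^{(2)}$ be the second-highest entry of $\vals$. The monotone price
benchmark is
\[
\M(\vals)=\max_{v^{(2)}\ge p_1\ge\cdots\ge p_n\ge 0}\ \sum_{i\,:\,v_i\ge p_i}p_i ,
\]
and it is $0$ if there are fewer than two bidders.

\begin{definition}[Ordered benchmark]
An \emph{ordered benchmark} is a function $f$ from finite sequences of
nonnegative reals to nonnegative reals such that
\begin{itemize}
\item[(B1)] $f$ is nondecreasing in each entry;
\item[(B2)] $f(c\vals)=c\,f(\vals)$ for all $c>0$;
\item[(B3)] $f(\ub)\le f(\vals)$ whenever $\ub$ is a subsequence of $\vals$.
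\end{itemize}
\end{definition}

The function $\M$ is an ordered benchmark. Raising a valuation keeps every price
vector allowed and loses no sale, and an added bidder can be given the price of
a neighbor.

An \emph{equal-revenue profile} has independent entries with
$\Prob[v_i\ge x]=1/x$ for $x\ge1$. For such a profile of length $n$, we
put\footnote{By (B1) and (B2), $f$ is continuous on positive profiles of each
length, so the expectation is defined. It may be infinite.}
\[
a_n(f)=\E[f(\vals)]/n .
\]

A \emph{grid} is a set $G=\{1,q,\ldots,q^L\}$ with $q>1$. For $z>0$ and
$z\le x\le\infty$, let $\lfloor x\rfloor_z$ be the largest $g\in G$ with
$zg\le x$. We apply this rounding to vectors entry by entry. For $g\in G$, let
$w(g)>0$ be the probability that an equal-revenue valuation $v$ has
$\lfloor v\rfloor_1=g$. Thus $\sum_{g'\ge g}w(g')=1/g$. For a vector over $G$,
$w$ denotes the product of the weights of its entries.

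The lower bound is the argument of~\cite{GHKS04}.

\begin{lemma}\label{lem:lower}
If some auction for $n$ bidders is $\alpha$-competitive with an ordered
benchmark $f$, then $\alpha\ge a_n(f)$.
\end{lemma}

\begin{proof}
Run the auction on $\lfloor\vals\rfloor_1$, where $\vals$ is an equal-revenue
profile. The offer to a bidder is independent of its valuation, and an offer
$p>0$ is accepted with probability at most $1/p$. So the expected revenue is at
most $n$, and $\E[f(\lfloor\vals\rfloor_1)]\le\alpha n$. Entry by entry,
$\lfloor\vals\rfloor_1\ge\min\{\vals,q^L\}/q$. Let $L\to\infty$, using monotone
convergence, and then let $q\to1$.
\end{proof}

The upper bound uses one earlier result. A set $S\subseteq G^n$ is \emph{upward
closed} if $\bids\in S$ and $\bids\le\bids'\in G^n$ imply $\bids'\in S$. Let
$S_{-r}=\{\bids_{-r}:\bids\in S\}$.

\begin{theorem}[{Chen, Gravin and Lu~\cite[Theorem~3]{CGL14}}]\label{thm:cgl}
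Let $f$ be a nonnegative function on $G^n$ that is nondecreasing in each entry,
and let $\beta>0$. There is an auction with prices in $G\cup\{\infty\}$ that is
$\beta$-competitive with $f$ on all inputs in $G^n$ if and only if every upward
closed $S\subseteq G^n$ satisfies
\begin{equation}\label{eq:cgl}
\sum_{\bids\in S}w(\bids)f(\bids)\ \le\ \beta\sum_{r=1}^n\ \sum_{\yb\in S_{-r}}w(\yb).
\end{equation}
\end{theorem}

\section{Lifting tight auctions}\label{sec:lift}

This section proves the following general statement.

\begin{theorem}\label{thm:general}
For every ordered benchmark $f$, the limit $\lambda(f)=\lim_{n\to\infty}a_n(f)$
exists in $[0,\infty]$. If it is finite, then for every $n$ there is an auction
for $n$ bidders that is $\lambda(f)$-competitive with $f$. No constant smaller
than $\lambda(f)$ is attainable for all $n$.
\end{theorem}

We first outline the proof. Fix $n$ and a grid, and let $\beta$ be the optimal
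ratio on that grid. We must show that $\beta\le\liminf_N a_N(f)$. We make no
attempt to identify the worst set $S$ in~\eqref{eq:cgl}. Whatever it is,
complementary slackness gives an optimal auction that is \emph{tight} on $S$:
there it earns exactly $f/\beta$, and it always makes an offer to every bidder.

We then lift this auction to a large number $N$ of bidders. The lifted auction
is only a tool of the analysis, and it is designed to earn \emph{at most}
$f/\beta$. But it still makes an offer to every bidder, so on an equal-revenue
profile it earns nearly $N$. Hence $\E[f]$ is at least about $\beta N$, as
required.

To lift the auction, we choose $n$ of the $N$ bidders and let them play the
original auction at a suitable scale. Two requirements pull against each other.
Each of the $N$ bidders must be chosen when its own bid is large enough, since
otherwise it gets no offer. Yet all bidders who pay must agree on the choice,
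although none of them may use its own bid to compute it. The ordering of the
bidders lets us meet both requirements.

Throughout Sections~\ref{sec:tight}--\ref{sec:argument}, we fix $n\ge2$, a grid
$G$, and an ordered benchmark $f$ that is not identically zero on $G^n$.

\subsection{Tight auctions}\label{sec:tight}

\begin{lemma}\label{lem:tight}
There are a number $\beta>0$, a nonempty upward closed set $S\subseteq G^n$, and
an auction $\A$ for inputs in $G^n$ with the following properties.
\begin{itemize}
\item[(T1)] $\beta\cdot\Rev_\A(\bids)\ge f(\bids)$ for all $\bids\in G^n$.
\item[(T2)] $\beta\cdot\Rev_\A(\bids)=f(\bids)$ for all $\bids\in S$.
\item[(T3)] If $\bids\in S$, then every price $p$ that $\A$ offers to a bidder
$r$ with positive probability satisfies $p\in G$ and $(p,\bids_{-r})\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ be the least number for which~\eqref{eq:cgl} holds for all upward
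closed sets. It is positive, and some nonempty $S$ satisfies~\eqref{eq:cgl}
with equality. Theorem~\ref{thm:cgl} gives an auction $\A$ with (T1).

For $\yb\in S_{-r}$, let $t_r(\yb)$ be the least $g\in G$ with $(g,\yb)\in S$.
Let $\pi_r(\yb,p)$ be the probability that $\A$ offers $p$ to bidder $r$ when
the others bid $\yb$. The profile $(g,\yb)$ lies in $S$ and bidder $r$ accepts
$p$ exactly when $g\ge\max\{p,t_r(\yb)\}$. These values $g$ have total weight
$1/\max\{p,t_r(\yb)\}$. Hence
\begin{align*}
\sum_{\bids\in S}w(\bids)f(\bids)
&\le\beta\sum_{\bids\in S}w(\bids)\Rev_\A(\bids)\\
&=\beta\sum_{r=1}^n\sum_{\yb\in S_{-r}}w(\yb)
   \sum_{p\in G}\pi_r(\yb,p)\,\frac{p}{\max\{p,t_r(\yb)\}}
\ \le\ \beta\sum_{r=1}^n\sum_{\yb\in S_{-r}}w(\yb).
\end{align*}
The two ends are equal, and all weights are positive. Equality in the first
inequality is (T2). Equality in the second says that, with probability $1$, the
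price lies in $G$ and is at least $t_r(\yb)$. This is (T3).
\end{proof}

Fix such $\beta$, $S$ and $\A$.

\subsection{Teams}\label{sec:teams}

Let $N\ge n$. We consider profiles $\vals\in(0,\infty]^N$ with at most one
infinite entry. Such a profile is \emph{generic} if the ratio of the finite
valuations of two different bidders is never an integer power of $q$.

\begin{definition}
A \emph{team} is a set $I=\{i_1<\cdots<i_n\}$ of $n$ bidders. Bidder $i_r$ has
\emph{role} $r$ in $I$, and $\vals_I=(v_{i_1},\ldots,v_{i_n})$. The team
\emph{fits at scale $z$} if $\vals_I\ge z\,\sbf$ for some $\sbf\in S$, which we
call a \emph{witness}. The \emph{scale} of $\vals$ is the largest scale at which
some team fits:
\[
z(\vals)=\max_I\ \max_{\sbf\in S}\ \min_{1\le r\le n}\ v_{i_r}/s_r .
\]
\end{definition}

The scale is positive, and it is finite because $n\ge2$. It is nondecreasing in
each valuation. If $I$ fits at scale $z$, then $\lfloor\vals_I\rfloor_z\in S$,
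because $S$ is upward closed.

By the formula for $z(\vals)$, some bidder has its valuation in the set
$z(\vals)\cdot G$. If $\vals$ is generic, exactly one bidder does. We call this
bidder the \emph{pivot} and denote it by $m(\vals)$.

\begin{lemma}\label{lem:pivot}
If $\vals$ is generic, then every team that fits at scale $z(\vals)$ contains
the pivot.
\end{lemma}

\begin{proof}
Let $\sbf$ be a witness for the team. If the team does not contain the pivot,
then all $n$ inequalities $v_{i_r}\ge z(\vals)s_r$ are strict. The team then
fits at a larger scale, a contradiction.
\end{proof}

Many teams may fit at scale $z(\vals)$. We choose one whose members are as far
from the pivot as possible.

\begin{definition}[Selected team]
For generic $\vals$, the \emph{selected team} $I(\vals)$ is the team that
maximizes $\sum_{i\in I}|i-m(\vals)|$ among those that fit at scale $z(\vals)$.
Ties are broken lexicographically.
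\end{definition}

Note that this ranking of the teams depends on $\vals$ only through the identity
of the pivot. The next lemma gives the first of our two requirements.

\begin{lemma}\label{lem:infinite}
If $\vals$ is generic and $v_j=\infty$, then $j\in I(\vals)$.
\end{lemma}

\begin{proof}
Write $I=I(\vals)$ and $m=m(\vals)$, and suppose that $j\notin I$. We have
$m\in I$ by Lemma~\ref{lem:pivot}. Walk along the ordering from $j$ toward $m$,
and let $i$ be the first member of $I$ that is met. Let $I'$ be $I$ with $i$
replaced by $j$.

No member of $I$ lies strictly between $j$ and $i$. So $j$ takes over the role
of $i$, and all other roles are unchanged. Since $v_j=\infty$, the team $I'$
fits at scale $z(\vals)$, with the same witness as $I$. By
Lemma~\ref{lem:pivot}, $I'$ contains $m$, so $i\ne m$. Thus $i$ lies strictly
between $j$ and $m$, and $|j-m|>|i-m|$. This contradicts the choice of $I$.
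\end{proof}

\subsection{Main argument}\label{sec:argument}

The lifted auction $\B$ is described in Figure~\ref{fig:lift}. Its third step
is well defined by Lemma~\ref{lem:infinite}. The offer to bidder $j$ depends
only on $\vals_{-j}$, and it is finite by (T3).

\begin{figure}[ht]
\hrule\medskip
\textbf{Input}: A valuation profile $\vals$ for $N$ ordered bidders. For each
bidder $j$:
\begin{enumerate}
\item Let $\vals^j$ be $\vals$ with $v_j$ replaced by $\infty$. If $\vals^j$ has
a zero entry or is not generic, make no offer to $j$.
\item Otherwise, let $z=z(\vals^j)$, $I=I(\vals^j)$ and
$\bids=\lfloor\vals^j_I\rfloor_z\in S$.
\item Let $r$ be the role of $j$ in $I$. Draw the price $p$ that $\A$ offers to
bidder $r$ when the others bid $\bids_{-r}$.
\item Offer $j$ the price $zp$.
\end{enumerate}
\caption{\textsf{The lifted auction $\B$.}}\label{fig:lift}
\medskip\hrule
\end{figure}

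The second requirement is that the paying bidders agree.

\begin{lemma}\label{lem:agree}
Let $\vals\in(0,\infty)^N$ be generic. If bidder $j$ accepts its offer with
positive probability, then $z(\vals^j)=z(\vals)$ and $I(\vals^j)=I(\vals)$.
\end{lemma}

\begin{proof}
Let $z$, $I$, $\bids$ and $r$ be as in Figure~\ref{fig:lift}. Some price $p$ of
positive probability has $zp\le v_j$. By (T3), $(p,\bids_{-r})\in S$, and this
vector witnesses that $I$ fits at scale $z$ in the true profile $\vals$. Hence
$z(\vals)\ge z$. Also $z(\vals)\le z$, because $\vals\le\vals^j$. So the two
scales are equal.

The pivot of $\vals^j$ is a bidder other than $j$ whose valuation lies in
$z\cdot G$. It is therefore also the pivot of $\vals$, and the two profiles rank
the teams in the same way. Every team that fits at scale $z$ in $\vals$ also
does so in $\vals^j$. The team $I$ is the best one that fits in $\vals^j$, and
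it fits in $\vals$. So it is the best one that fits in $\vals$.
\end{proof}

\begin{lemma}\label{lem:atmost}
If $\vals\in(0,\infty)^N$ is generic, then
$\beta\cdot\Rev_\B(\vals)\le f(\vals)$.
\end{lemma}

\begin{proof}
Let $z=z(\vals)$, $I=I(\vals)$ and $\ub=\lfloor\vals_I\rfloor_z\in S$. Consider
a bidder $j$ with a positive expected payment. By Lemmas~\ref{lem:infinite}
and~\ref{lem:agree}, $j$ has some role $r$ in $I$, and it is offered $z$ times
the price that $\A$ offers to bidder $r$ against $\ub_{-r}$. For $p\in G$, we
have $zp\le v_j$ if and only if $p\le u_r$. So the expected payment of $j$ is
$z$ times that of bidder $r$ in $\A$ on the input $\ub$. Different bidders have
different roles, and hence
\[
\beta\cdot\Rev_\B(\vals)\le z\beta\cdot\Rev_\A(\ub)=z f(\ub)=f(z\ub)
\le f(\vals_I)\le f(\vals).
\]
The last four steps use (T2), (B2), (B1) and (B3), in this order.
\end{proof}

\begin{lemma}\label{lem:main}
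We have $\beta\le\liminf_{N\to\infty}a_N(f)$.
\end{lemma}

\begin{proof}
Let $\vals$ be an equal-revenue profile of length $N$. It is generic with
probability $1$. Let $\theta_N$ be the probability that at least $n-1$ of $N-1$
given bidders have valuations at least $q^L$. Since $n$ and $G$ are fixed,
$\theta_N\to1$.

Fix a bidder $j$, and suppose that at least $n-1$ of the others have valuations
at least $q^L$. In $\vals^j$, the team formed by $j$ and $n-1$ of these bidders
fits at scale $1$, so $z(\vals^j)\ge1$. The offer to $j$ is then finite, at
least $1$, and independent of $v_j$. Every such offer earns exactly $1$ in
expectation over $v_j$. Summing over $j$ and using Lemma~\ref{lem:atmost},
\[
N a_N(f)=\E[f(\vals)]\ge\beta\cdot\E[\Rev_\B(\vals)]\ge\beta N\theta_N .
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{Removing the grid}\label{sec:grid}

We now complete the proof of Theorem~\ref{thm:general}. Put
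$\lambda=\liminf_N a_N(f)$. It suffices to show that, if $\lambda<\infty$, there
is a $\lambda$-competitive auction for every $n$. Indeed,
Lemma~\ref{lem:lower} then gives $a_n(f)\le\lambda$ for all $n$, so the limit
exists, and the same lemma excludes every smaller constant. If
$\lambda=\infty$, the limit exists and Lemma~\ref{lem:lower} excludes every
constant.

So let $\lambda<\infty$. Then $f$ vanishes on profiles of length $1$, since
otherwise $f(\vals)\ge cv_1$ for some $c>0$ and every $a_N(f)$ is infinite. We
may therefore assume that $n\ge2$ and that $f$ is not identically zero on
profiles of length $n$. By (B1) and (B2), it is then not identically zero on
any $G^n$.

First consider a finite set $V$ of profiles and some $\varepsilon>0$. Choose
$q>1$ and $\delta>0$, and choose $L$ so that $\delta q^L$ exceeds every
valuation that occurs in $V$. By Lemmas~\ref{lem:tight} and~\ref{lem:main},
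some auction $\A$ is $\lambda$-competitive on $G^n$. On an input $\vals$, let
$b_i=\lfloor\max\{v_i,\delta\}\rfloor_\delta$, and offer bidder $i$ the price
$\delta p$, where $p$ is the offer of $\A$ against $\bids_{-i}$. Call this
auction $\A'$. A bidder with $v_i\ge\delta$ pays $\delta$ times its payment in
$\A$. Any other bidder has $b_i=1$, and so pays at most $1$ in $\A$. For
$\vals\in V$ we have $\vals\le q\delta\bids$, and hence
\[
\lambda\cdot\Rev_{\A'}(\vals)\ \ge\ \lambda\delta\bigl(\Rev_\A(\bids)-n\bigr)
\ \ge\ \delta f(\bids)-\lambda n\delta\ \ge\ f(\vals)/q-\lambda n\delta .
\]
If $q-1$ and $\delta$ are small enough, this is at least
$f(\vals)-\varepsilon$ for all $\vals\in V$.

The rest is compactness. The probability distributions on $[0,\infty]$ form a
compact space under weak convergence. The auctions form a product of such
spaces, with one factor for each pair $(i,\vals_{-i})$, and this product is
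compact by Tychonoff's theorem. The function $p\mapsto p\cdot\one[p\le v_i]$,
taken to be $0$ at $p=\infty$, is bounded and upper semicontinuous. So for each
$\vals$ and $\varepsilon>0$, the auctions with
$\lambda\cdot\Rev(\vals)\ge f(\vals)-\varepsilon$ form a closed set. We have
just shown that any finitely many of these sets have a common point. Hence all
of them do, and such a point is a $\lambda$-competitive auction. This proves
Theorem~\ref{thm:general}.\footnote{The compactness step says nothing about how
the auction is represented. If valuations are known to lie in $[1,h]$, the step
is unnecessary at the cost of a factor $q$: round the bids down to a grid and
run the auction of Lemma~\ref{lem:tight}, which solves a finite linear
program.}

For symmetric benchmarks, no limit is needed.

\begin{corollary}\label{cor:sym}
Let $g:[0,\infty)^n\to[0,\infty)$ be symmetric and satisfy (B1) and (B2). The
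optimal competitive ratio against $g$ for $n$ bidders is exactly
$\E[g(\vals)]/n$, where $\vals$ is an equal-revenue profile.
\end{corollary}

\begin{proof}
Let $f(\vals)$ be $g$ applied to the $n$ highest entries of $\vals$, or $0$ if
$\vals$ has fewer than $n$ entries. This is an ordered benchmark. In an
equal-revenue profile of length $N>n$, the $(n+1)$-st highest valuation has
mean $N/n$. Given this valuation, the $n$ highest ones divided by it form an
equal-revenue profile. So $a_N(f)=a_n(f)$ for all $N\ge n$. Apply
Theorem~\ref{thm:general} and Lemma~\ref{lem:lower}.
\end{proof}

\section{The value of the optimal ratio}\label{sec:value}

Write $a_n=a_n(\M)$ and $\lambda^*=\lambda(\M)$. By Theorem~\ref{thm:general},
Theorem~\ref{thm:main} follows once we show that $2.76<\lambda^*<4.6$. This is
a question about random sequences, with no incentives involved. When all
valuations are at least $1$, raising prices below $1$ up to $1$ loses no sale.
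So in this section we take optimal prices to be at least $1$.

\subsection{Adding the lowest bidder}

The minimum of two equal-revenue valuations has mean $2$, so $a_2=2$. For
$n\ge3$, let $\ub$ be an equal-revenue profile of length $n-1$. For
$0\le m\le n-1$, let $\Delta_{n,m}\ge0$ be the increase in $\M$ when a bidder
with valuation $1$ is inserted just before the last $m$ bidders of $\ub$.

\begin{lemma}\label{lem:rec}
For $n\ge3$,
\begin{equation}\label{eq:rec}
a_n=a_{n-1}+\frac{1}{n(n-1)}\sum_{m=0}^{n-1}\E[\Delta_{n,m}] .
\end{equation}
Moreover, if $U_m$ is the sum of the last $m$ entries of $\ub$ and $R$ is the
smallest entry of $\ub$, then
\begin{equation}\label{eq:sandwich}
(m+1-U_m)^+\ \le\ \Delta_{n,m}\ \le\ \bigl(1-m(R-1)\bigr)^+ .
\end{equation}
\end{lemma}

\begin{proof}
In an equal-revenue profile of length $n$, the lowest valuation has mean
$n/(n-1)$, and its position is uniform. The other valuations divided by the
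lowest form an equal-revenue profile. These three objects are independent. By
homogeneity,
\[
na_n=\frac{n}{n-1}\Bigl((n-1)a_{n-1}+\frac1n\sum_{m=0}^{n-1}\E[\Delta_{n,m}]\Bigr),
\]
which is~\eqref{eq:rec}.

The insertion does not change the second-highest valuation. For the lower bound
in~\eqref{eq:sandwich}, start from optimal prices for $\ub$, and charge $1$ to
the new bidder and to the $m$ bidders after it. These $m+1$ bidders now pay
$m+1$ in total, and before they paid at most $U_m$.

For the upper bound, start from optimal prices for the longer profile. If the
new bidder does not buy, then $\Delta_{n,m}=0$. Otherwise it and the $m$ later
bidders pay at most $1$ each. Delete it, and raise every price below $R$ to
$R$. The resulting prices are allowed for $\ub$. The deletion loses at most
$1$, each of the $m$ later bidders pays at least $R-1$ more, and no other
bidder pays less.
\end{proof}

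For $n=3$, put $s=\min\{u_1,u_2\}$, so that $\Prob[s\ge x]=1/x^2$. The benchmark
is $2s$ before the insertion. After it, the benchmark is $2s+1$,
$\max\{2s,s+2\}$ and $\max\{2s,3\}$ for $m=0,1,2$ respectively. The expected
increases are $1$, $\frac12$ and $\frac13$, so
\[
a_3=2+\frac16\cdot\frac{11}{6}=\frac{83}{36}.
\]

For $n\ge4$ we keep only the terms $m=0,1,2$ in~\eqref{eq:rec}.
By~\eqref{eq:sandwich}, they are at least
\[
1,\qquad \int_1^2\frac{2-x}{x^2}\,dx=1-\ln2,\qquad
\int_1^2\frac{2-x-\ln(3-x)}{x^2}\,dx=1-\tfrac43\ln2 .
\]
For the last one we used that an equal-revenue valuation $u$ has
$\E[(K-u)^+]=K-1-\ln K$ when $K\ge1$. Since
$\sum_{n\ge4}\frac1{n(n-1)}=\frac13$, we get the lower bound of
Theorem~\ref{thm:main}:
\[
\lambda^*\ \ge\ \frac{83}{36}+\frac13\Bigl(3-\frac73\ln2\Bigr)\ >\ 2.76 .
\]

\begin{remark}\label{rem:three}
{\em The optimal ratio for three bidders is strictly larger than $a_3<2.31$.
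Take an equal-revenue profile and multiply $v_3$ by $t\in(0,1)$. As in
Lemma~\ref{lem:lower}, no auction earns more than $2+t$. With probability $t$ we
have $v_3\ge1$, and conditionally on this the profile is an equal-revenue
profile. Otherwise $\M(\vals)=2\min\{v_1,v_2\}+v_3$. So
$\E[\M]=\frac{83}{12}t+4(1-t)+t\ln\frac1t$, and $t=\frac23$ gives a ratio above
$2.33$. Passing to more bidders in Section~\ref{sec:lift} is therefore
necessary.}
\end{remark}

The other half of~\eqref{eq:sandwich} bounds the early terms of the sequence.
Let $H_\ell=1+\frac12+\cdots+\frac1\ell$, with $H_0=0$.

\begin{lemma}\label{lem:early}
For $\ell\ge2$, we have $a_{\ell+1}\le0.684\,H_\ell+1.28$.
\end{lemma}

\begin{proof}
The variable $X=(n-1)\ln R$ is exponential with mean $1$, and
$R-1\ge X/(n-1)$. So $\E[\Delta_{n,m}]\le\varphi(m/(n-1))$, where
$\varphi(x)=\E[(1-xX)^+]$. This function is convex, with $\varphi(0)=1$ and
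$\varphi(1)=1/e$. Its average over the points $m/(n-1)$ is therefore at most
$(1+1/e)/2<0.684$. By~\eqref{eq:rec}, $a_n-a_{n-1}\le0.684/(n-1)$. Summing from
$n=4$ gives $a_{\ell+1}\le\frac{83}{36}+0.684\,(H_\ell-\frac32)$, and the lemma
follows.
\end{proof}

\subsection{Low prices}

Lemma~\ref{lem:early} controls the revenue from high prices, which only a few
bidders can afford. We control the low prices by a chaining argument. Put
$\bar a_1=1$, and $\bar a_n=a_n$ for $n\ge2$. For $c>1$, let
$\sigma(c)=2c-1-1/c-2\ln c$.

\begin{lemma}\label{lem:chain}
Let $\mu>0$ and $c>1$, and let $Y$ be a Poisson variable with mean $\mu$. Then
\[
\lambda^*\ \le\ \E[\bar a_{Y+1}]+\ln c+\frac{\sqrt{\sigma(c)/\mu}}{\sqrt c-1}.
\]
\end{lemma}

\begin{proof}
Let $J$ be large, $h=c^J$ and $N=\lceil\mu h\rceil$. Let $\vals$ be an
equal-revenue profile of length $N$, with optimal prices
$p_1\ge\cdots\ge p_N\ge1$. Define the levels $h_j=h/c^j$ for $0\le j\le J$, and
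the functions
\[
\phi_0(x)=h\cdot\one[x\ge h],\qquad
\phi_j(x)=\min\{x,h_{j-1}\}\cdot\one[x\ge h_j]\quad(1\le j\le J).
\]
A bidder with $h_j\le p_i<h_{j-1}$ pays at most $\phi_j(v_i)$. Write $\phi_j$ as
$\phi_0$ plus the differences $D_{j'}=\phi_{j'}-\phi_{j'-1}$ for
$1\le j'\le j$. Since the prices are monotone, each set $\{i:p_i<h_{j-1}\}$ is
a suffix of the bidders. Therefore
\begin{equation}\label{eq:chain}
\M(\vals)\ \le\ T+\sum_{j=1}^J\ \max_{0\le m\le N}\ \sum_{i>N-m}D_j(v_i),
\end{equation}
where $T$ is the revenue of the price vector with entries $\max\{p_i,h\}$. We
bound the terms in turn.

\emph{The term $T$.} Suppose that exactly $\ell$ bidders have valuations at
least $h$. Only they contribute to $T$. If $\ell\ge2$, then $T$ is at most the
benchmark of these $\ell$ bidders, whose conditional mean is $h\ell a_\ell$. If
$\ell=1$, then all $p_i$ are below $h$, and $T=h$. The number $\ell$ is
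binomial with parameters $N$ and $1/h$. So
\[
\E[T]\le h\sum_{\ell\ge1}\ell\,\bar a_\ell\binom N\ell h^{-\ell}(1-1/h)^{N-\ell}
=N\cdot\E[\bar a_{Y'+1}],
\]
where $Y'$ is binomial with parameters $N-1$ and $1/h$. As $J\to\infty$, the
variable $Y'$ converges in distribution to $Y$, with bounded second moment.
Since $\bar a_n=O(\log n)$ by Lemma~\ref{lem:early},
$\E[\bar a_{Y'+1}]\to\E[\bar a_{Y+1}]$.

\emph{The term $j=1$.} We have $D_1(x)=x\cdot\one[h/c\le x<h]\ge0$, so this term
has mean $N\ln c$.

\emph{The terms $j\ge2$.} Put $t=h_{j-1}$. The function $D_j(x)$ equals $x$ on
$[t/c,t)$, equals $t-x$ on $[t,ct)$, equals $-(c-1)t$ on $[ct,\infty)$, and is
zero elsewhere. Its mean is zero, because $\phi_j$ and $\phi_{j-1}$ both have
mean $1+\ln c$. Integrating against the density $1/x^2$, its second moment is
\[
t\Bigl(1-\frac1c\Bigr)+t\Bigl(c-\frac1c-2\ln c\Bigr)+t\,\frac{(c-1)^2}{c}
=t\,\sigma(c).
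\]
By the maximal inequality of Lemma~\ref{lem:max}, the $j$-th term has mean at
most $\sqrt{Nh_{j-1}\sigma(c)}$. These bounds sum to at most
$\sqrt{Nh\,\sigma(c)}/(\sqrt c-1)$.

Take expectations in~\eqref{eq:chain}, divide by $N$, and let $J\to\infty$.
\end{proof}

We apply the lemma with $\mu=4$ and $c=2$. The bound $0.684\,H_\ell+1.28$ of
Lemma~\ref{lem:early} is below $\bar a_{\ell+1}$ by $0.036$ at $\ell=1$, and
above it by $0.28$ at $\ell=0$. Since $\Prob[Y=1]=4\,\Prob[Y=0]$, the bound
still holds on average. From $H_\ell=\int_0^1(1-(1-x)^\ell)\,dx/x$ we get
\[
\E[H_Y]=\int_0^1\frac{1-e^{-4x}}{x}\,dx
=\gamma+\ln4+\int_4^\infty\frac{e^{-x}}{x}\,dx<1.969,
\]
where $\gamma$ is Euler's constant and the last integral is at most $e^{-4}/4$.
Also $\sigma(2)=\frac52-2\ln2<1.1138$. Altogether,
\[
\lambda^*\ <\ (0.684\cdot1.969+1.28)+0.694+1.275\ <\ 4.6 .
\]
This completes the proof of Theorem~\ref{thm:main}.

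The same lemma gives the rate of convergence.

\begin{corollary}\label{cor:rate}
We have $0\le\lambda^*-a_n=O(n^{-1/3})$.
\end{corollary}

\begin{proof}
By~\eqref{eq:rec}, the sequence $\bar a_n$ is nondecreasing. So
$\E[\bar a_{Y+1}]\le a_n+4.6\,\Prob[Y\ge n]$ for $n\ge2$. Take $\mu=n/2$, which
makes this probability exponentially small, and $c=1+n^{-1/3}$. Since
$\sigma(c)=O(c-1)$, the other two terms in Lemma~\ref{lem:chain} are
$O(n^{-1/3})$.
\end{proof}

\section{Multi-Unit Auctions}\label{sec:multi}

Now let there be $k$ items, with $2\le k\le n$. The benchmark $\MK$
of~\cite{KLR12} maximizes over nonincreasing price vectors that are bounded by
$v^{(2)}$ and for which at most $k$ bidders have $v_i>p_i$. It counts the
revenue from at most $k$ buyers, with indifferent bidders served as the seller
prefers.

The reduction to unlimited supply is shown in Figure~\ref{fig:multi}. The idea
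of mixing with a Vickrey auction, so that the loss is additive, is due to Chen,
Gravin and Lu~\cite{CGL15}, who used it for a symmetric envy-free benchmark.

\begin{figure}[ht]
\hrule\medskip
\textbf{Input}: A valuation profile $\vals$, a supply $k$, and a digital goods
auction $\A$ for $k$ ordered bidders that is $\beta$-competitive with $\M$.
\begin{enumerate}
\item Let $K$ be the set of the $k$ highest bidders, with ties broken by index.
Let $t$ be the highest valuation outside $K$, or $0$ if $n=k$.
\item With probability $\beta/(\beta+1)$, run $\A$ on $K$ in the induced order,
raising every offer below $t$ to $t$.
\item Otherwise, offer the price $t$ to every bidder in $K$.
\end{enumerate}
\caption{\textsf{The limited-supply auction.}}\label{fig:multi}
\medskip\hrule
\end{figure}

\begin{theorem}\label{thm:multi}
The auction of Figure~\ref{fig:multi} is truthful, sells at most $k$ items, and
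is $(\beta+1)$-competitive with $\MK$. Consequently, for all $n\ge k\ge2$, the
optimal ratio against $\MK$ lies between $a_k=\lambda^*-O(k^{-1/3})$ and
$\lambda^*+1$.
\end{theorem}

\begin{proof}
Only bidders in $K$ can buy. Fix a bidder $j$ and the other bids, and let $t_j$
be the $k$-th highest of those bids, or $0$ if $n=k$. For all bids that put $j$
in $K$, the set $K$ is the same and $t=t_j$. So $j$ faces an offer of at least
$t_j$ whose distribution does not depend on its bid. If bidding truthfully
leaves $j$ outside $K$, then $v_j\le t_j$, and this offer is of no benefit to
it. Hence the auction is truthful.

Every bidder in $K$ has valuation at least $t$. So raising offers to $t$ loses
no sale, and the expected revenue is at least
$(\M(\vals_K)+kt)/(\beta+1)$. Now consider optimal prices for $\MK(\vals)$.
Since $k\ge2$, the profiles $\vals$ and $\vals_K$ have the same second-highest
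valuation. So the buyers in $K$ pay at most $\M(\vals_K)$ in total. There are
at most $k$ other buyers, and each pays at most $t$. Thus
$\MK(\vals)\le\M(\vals_K)+kt$, which proves the ratio $\beta+1$.

Theorem~\ref{thm:main} lets us take $\beta=\lambda^*$. For the lower bound, give
the last $n-k$ bidders valuation $0$. Then $\MK$ equals $\M$ of the first $k$
bidders, and Lemma~\ref{lem:lower} and Corollary~\ref{cor:rate} apply.
\end{proof}

\appendix

\section{Deferred Proof}

The following is a special case of an inequality of Dubins and
Schwarz~\cite{DS88}. We include its short proof.

\begin{lemma}\label{lem:max}
Let $X_1,\ldots,X_N$ be independent, each with mean $0$ and variance $\tau^2$.
Let $Z_m=X_1+\cdots+X_m$, with $Z_0=0$. Then
$\E[\max_{0\le m\le N}Z_m]\le\tau\sqrt N$.
\end{lemma}

\begin{proof}
Let $W_m=\max_{0\le i\le m}Z_i-Z_m$. Then $W_0=0$ and $W_m=(W_{m-1}-X_m)^+$.
Since $X_m$ is independent of $W_{m-1}$ and has mean $0$, we get
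$\E[W_m^2]\le\E[W_{m-1}^2]+\tau^2$. As $\E[Z_N]=0$, it follows that
\[
\E\Bigl[\max_{0\le m\le N}Z_m\Bigr]=\E[W_N]\le\sqrt{\E[W_N^2]}\le\tau\sqrt N .
\]
\end{proof}

\end{document}
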